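# Fine-tuning in the MSSM below the Higgsino bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We re-examine the fine-tuning of the minimal supersymmetric standard model (MSSM) with a 1.1 TeV thermal Higgsino. If $\mu$ is an independent parameter, such a Higgsino is generally taken to require $\Delta\gtrsim\mu^2/M_Z^2\simeq150$, which non-holomorphic soft terms reduce to about 20. We show that the sensitivity measure bounds $|\mu^2-\frac14m_A^2\sin^22\beta|$ rather than $\mu^2$, and we compute the one-loop corrections. Using standard soft terms only, we give two realisations of the resulting $\mu$ focus point. In the first, an independent supersymmetry breaking term in the Kähler potential reduces the sensitivities associated with the Higgsino to 10 or less, with no new adjustable ratio. In the second, all soft terms are proportional to one scale. At one-loop accuracy the total fine-tuning is then $\Delta\simeq1$, with the observed Higgs mass and dark matter abundance, a 4 TeV gluino, and a scattering cross section below the LZ limit. As usual, ratios of soft terms that are assumed fixed do not enter the measure.

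## 1 Introduction

A Higgsino of mass 1.1 TeV is among the simplest surviving thermal dark matter candidates [1]. It is also regarded as unnatural, because $\mu^2$ enters the Higgs potential at tree level. Correlations among the soft terms can remove the sensitivity to heavy stops and gluinos [2, 3], but the sensitivity to an independent $\mu$ is thought to be irreducible [4].

Ross, Schmidt-Hoberg and Staub [5] studied this question with loop corrections included. They found $\Delta_\mu\simeq\mu^2/M_Z^2$. With fixed gaugino mass ratios and the correct relic abundance, their smallest fine-tuning (FT) was 117 in the MSSM. It fell to 23 once a non-holomorphic Higgsino mass [6] was added. Without the requirement of the full abundance they reached 10. All these values allow a Higgs mass as low as 122 GeV. Other routes to a heavy Higgsino extend the field content [7] or tie $\mu$ to the soft terms [8]; the latter gives a tuning of a few per cent. A later scan of four GUT-scale models, with its own choice of parameters and normalisation, found no value below 63 [9].

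There is, however, a known cancellation between $\mu^2$ and the mixing with the heavy Higgs doublet. It was observed in TeV-scale mirage mediation [10], where the required relation between $B$ and $m_{H_d}$ is subject to uncontrolled corrections. It was then used in the NMSSM version of that scenario to allow $\mu\simeq500$ GeV at a tuning of about ten per cent [11]. The tree-level cancellation is due to these works.

Here we show that this cancellation is necessary for a natural heavy Higgsino in the MSSM with independent $\mu$, that it survives radiative corrections, and that it can be realised with boundary conditions at the GUT scale. Combining it with a stationary gaugino focus point, we obtain $\Delta\simeq1$ with a thermal Higgsino. This last result needs the trilinear and bilinear terms to be tied to the gaugino masses, an assumption not made in Ref. [5].

In Section 2 we derive the bound that replaces the Higgsino bound, and its loop corrections. Section 3 describes an origin for the cancellation. Section 4 contains the explicit solutions, and Section 5 our conclusions.

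## 2 The fine-tuning with respect to $\mu$

### 2.1 The bound at tree level

We use the conventions of Ref. [12], with real parameters and $B_\mu>0$. The mass matrix of the two doublets is

$$
\begin{pmatrix} m_{H_u}^2+\mu^2 & -B_\mu\\ -B_\mu & m_{H_d}^2+\mu^2\end{pmatrix}. \tag{1}
$$

Let $m^2$ be its smaller eigenvalue, with eigenvector $(s,c)=(\sin\beta,\cos\beta)$, and let $m_A^2$ be the difference of the eigenvalues. Then

$$
B_\mu=sc\,m_A^2,\qquad m_{H_d}^2-m_{H_u}^2=(s^2-c^2)\,m_A^2 . \tag{2}
$$

For $m_A\gg M_Z$ the light doublet $H$ has the potential $m^2|H|^2+\frac12\lambda|H|^4$, with $m_h^2=-2m^2$. The sensitivity measure [13] is

$$
\Delta=\max_p|\Delta_p|,\qquad \Delta_p=\frac{\partial\ln v^2}{\partial\ln p^2}=-\frac{2}{m_h^2}\,\frac{\partial m^2}{\partial\ln p^2}, \tag{3}
$$

where $p^2$ runs over the independent inputs, written as quantities of mass dimension two. We neglect $\partial\ln\lambda/\partial\ln p^2$, which is below about 0.1. Using the physical $m_h$ accounts for the familiar loop reduction of the FT [14]. Since $2/m_h^2\simeq1/M_Z^2$, eq. (3) has the normalisation of the numbers quoted from Ref. [5]. For $|\mu|=1.1$ TeV, $2\mu^2/m_h^2=154$.

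The renormalisation group equations (RGEs) of the soft masses do not contain $\mu$, and that of $B_\mu$ is linear in $(\mu,B_\mu)$. Hence

$$
B_\mu=B\mu+b_0 ,
$$

where $B$ does not depend on $\mu$, and $b_0$ is proportional to any independent GUT-scale value of $B_\mu$. The first-order variation of the eigenvalue is

$$
\delta m^2=s^2\delta m_{H_u}^2+c^2\delta m_{H_d}^2+\delta\mu^2-2sc\,\delta B_\mu , \tag{4}
$$

which gives

$$
\Delta_\mu=-\frac{2}{m_h^2}\left(\mu^2-sc\,B\mu\right),\qquad \Delta_{b_0}=\frac{4}{m_h^2}\,sc\,b_0 .
$$

By eq. (2), $\Delta_\mu+\frac12\Delta_{b_0}=-2(\mu^2-s^2c^2m_A^2)/m_h^2$. Therefore, for any boundary conditions with independent $\mu$,

$$
\Delta\ \ge\ \frac{4}{3m_h^2}\left|\mu^2-\tfrac14m_A^2\sin^22\beta\right| . \tag{5}
$$

At a given spectrum, $\max(|\Delta_\mu|,|\Delta_{b_0}|)$ attains this value when $B_\mu$ is divided so that $\Delta_\mu=\Delta_{b_0}$.

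A bound on $\mu^2$ itself follows only if $m_A/\tan\beta\ll|\mu|$, which is assumed implicitly when $\tan\beta$ is sent to infinity. Conversely, a thermal Higgsino with $\Delta\le10$ requires $\frac12m_A\sin2\beta=|\mu|$ to within 5%.

From now on we set $b_0=0$, so that

$$
\Delta_\mu=-\frac{2\mu^2}{m_h^2}\left(1-\frac{B^2}{m_A^2}\right). \tag{6}
$$

We call $B^2=m_A^2$ the *$\mu$ focus point*. There $\tan\beta\simeq m_A/|\mu|$.

The insensitivity extends to finite changes of $\mu$. If eq. (6) vanishes at $\mu_0$, expanding the eigenvalue for $\mu^2\ll m_A^2$ gives

$$
m^2(\mu)-m^2(\mu_0)\simeq\frac{(\mu^2-\mu_0^2)^2}{m_A^2}.
$$

For $\mu_0=1.1$ TeV and $m_A=16$ TeV, switching $\mu$ off altogether changes $m^2$ by only $(75\ \text{GeV})^2$.

### 2.2 Including loop corrections

Define

$$
\ell(x)=x\left(\ln\frac{x}{Q^2}-1\right),\qquad f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad (\kappa_1,\kappa_2)=(g'^2,3g^2),
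$$

and $X_t=A_t-\mu\cot\beta$. In the one-loop effective potential, a shift $\delta M^2$ in the squared mass of a complex scalar contributes $\ell(M^2)\,\delta M^2/16\pi^2$. A Weyl fermion contributes the opposite. Per unit $|H|^2$, the shifts are:

- for the stops of each colour, $y_t^2s^2[1\pm X_t^2/(m_Q^2-m_U^2)]$;
- summed over a gaugino multiplet, $\kappa_a(M_a^2+s_{2\beta}M_a\mu)/(M_a^2-\mu^2)$, and the same with $M_a\leftrightarrow\mu$ for the Higgsinos;
- summed over the heavy doublet, $\frac34(g^2+g'^2)s_{2\beta}^2-\frac12g'^2$;
- for each sfermion, $-\frac12g'^2c_{2\beta}Y_f$, since the $SU(2)$ D-term is traceless.

The threshold correction to $m^2$ is thus

$$
\begin{aligned}
16\pi^2\,\Pi={}&3y_t^2s^2\left\{\ell(m_Q^2)+\ell(m_U^2)+X_t^2\,\ell[m_Q^2,m_U^2]\right\}\\
&-\sum_a\kappa_a\left\{(x\ell)[M_a^2,\mu^2]+s_{2\beta}M_a\mu\,\ell[M_a^2,\mu^2]\right\}\\
&+\left\{\tfrac34(g^2+g'^2)s_{2\beta}^2-\tfrac12g'^2\right\}\ell(m_A^2)-\tfrac12g'^2c_{2\beta}\sum_fY_f\,\ell(m_f^2).
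\end{aligned}\tag{7}
$$

The last sum includes colour and isospin multiplicities, and the bottom and tau contributions are negligible. As a check, the explicit $Q$ dependence of $\Pi$ cancels the running of $m^2$ given by eq. (4) and the one-loop RGEs. In eq. (3), $m^2$ is now replaced by $m^2+\Pi$.

To differentiate with respect to $\mu$ we must remember that $\beta$ depends on $\mu$. For large $\tan\beta$ and $\mu^2\ll M_a^2,m_A^2$ we have $c=u\mu$ with $u=B/m_A^2$, and the heavy eigenvalue contains the term $(1+uB)\mu^2$. Collecting the terms of order $\mu^2$ in eq. (7), we find

$$
\Delta_\mu=-\frac{2\mu^2}{m_h^2}\left(1-\frac{B^2}{m_A^2}+\frac{K}{16\pi^2}\right), \tag{8}
$$

$$
\begin{aligned}
K={}&-3y_t^2\left\{u^2\left[\ell(m_Q^2)+\ell(m_U^2)\right]+(u^2A_t^2+2uA_t)\,\ell[m_Q^2,m_U^2]\right\}\\
&-\sum_a\kappa_a(1+2uM_a)\left(\ln\frac{M_a^2}{Q^2}-1\right)+3(g^2+g'^2)\,u^2\ell(m_A^2)\\
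&-g'^2\left\{u^2\sum_fY_f\,\ell(m_f^2)+\tfrac12(1+uB)\ln\frac{m_A^2}{Q^2}\right\}.
\end{aligned}\tag{9}
$$

Loops therefore move the $\mu$ focus point by a few per cent at most, and do not remove it.

We also need the sensitivity to the overall scale. At fixed couplings, $m^2+\Pi$ is homogeneous of degree two in the dimensionful inputs and the explicit $Q$. Euler's theorem gives

$$
\sum_p\Delta_p=1-\frac{\beta_{m^2}}{m_h^2},\qquad \beta_{m^2}=-\frac{\partial\Pi}{\partial\ln Q}. \tag{10}
$$

This expresses the known fact that, close to the critical line, the weak scale is set by the running of $m^2$ [15]. If $S=\mathrm{Tr}\,Ym^2$ vanishes, then up to terms of order $\mu^2$

$$
16\pi^2\beta_{m^2}=6y_t^2(m_Q^2+m_U^2+A_t^2)-6g^2M_2^2-2g'^2M_1^2 . \tag{11}
$$

## 3 The MSSM with a $\mu$ focus point

### 3.1 The soft terms

The condition $B^2=m_A^2$ can follow from the form of the Kähler potential. Let a source of supersymmetry breaking $B_0$, independent of $\mu$ and of the gaugino masses, enter as

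$$
\int d^4\theta\,\sum_i\left(1+\theta^2B_0+\bar\theta^2B_0\right)^{n_i}\Phi_i^\dagger\Phi_i . \tag{12}
$$

This is the usual structure of modulus mediation with weights $n_i$. It gives $m_i^2=n_iB_0^2$, and each superpotential term acquires a soft partner with coefficient $B_0\sum n_i$.

We take $n_{H_d}=1$ and $n_{H_u}=0$, as in Refs. [10, 11]. In contrast to those models, $B_0$ does not couple to the stops or gauginos. To cancel the hypercharge trace $S$ in a flavour-universal way, we set $n=\frac13$ for the three right-handed sleptons. All other weights vanish.

Eliminating the auxiliary field of $H_d$ gives, schematically,

$$
V\supset\left|\mu H_u+B_0H_d^\dagger\right|^2+\mu^2|H_d|^2 .
$$

The first term vanishes along the light direction. The Higgsino has mass $|\mu|$, while the light scalar receives only $\mu^4/B_0^2$.

### 3.2 Radiative stability

Let $t=\ln Q$ and $w=m_{H_d}^2-B^2$. The one-loop RGEs combine into

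$$
\begin{aligned}
16\pi^2\frac{dw}{dt}={}&6y_b^2\left[w+m_Q^2+m_D^2+(A_b-B)^2\right]+2y_\tau^2\left[w+m_L^2+m_E^2+(A_\tau-B)^2\right]\\
&-12y_t^2A_tB-2\sum_a\kappa_aM_a(M_a+2B)-g'^2S .
\end{aligned}\tag{13}
$$

For our weights, $w$, $S$, $A_t$, $A_b-B$ and the squark masses receive no contribution from $B_0$ at the GUT scale. The leading term of order $B_0^2$ in eq. (13) is then proportional to $y_\tau^2$, and integrates to about $10^{-3}B_0^2$ for $\tan\beta\simeq10$. Neither the gauge couplings nor $y_t$ generate such a term at one loop.

It follows that $1-B^2/m_A^2$ is of order $M/B_0$, where $M$ stands for the other masses. For $B_0\gg M$, eq. (9) reduces to

$$
K=3g^2\ln\frac{m_A^2}{M_2^2}+g'^2\left(\ln\frac{3m_A^2}{M_1^2}-1\right).
$$

These logarithms are cut off at $m_A$. For a non-holomorphic Higgsino mass the corresponding logarithms extend to the GUT scale, and this is the origin of the residual FT of about 20 found in Ref. [6].

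## 4 Results

### 4.1 Setup, boundary conditions and constraints

#### 4.1.1 Setup

We use one-loop RGEs and the threshold (7). All numbers are evaluated by hand from the formulae given or cited; no spectrum generator is used.

Let $x=\ln(M_X/Q)/8\pi^2$ and $r_a=(1+b_ag_0^2x)^{-1}$, with $b_a=(33/5,1,-3)$. Gauge couplings and gaugino masses run as $g_a^2=r_ag_0^2$ and $r_aM_a$. In this section $M_a$ denotes the GUT-scale value.

Denote by a bar the soft terms evolved without Yukawa couplings. With $C_a^i$ the quadratic Casimirs, a squared scalar mass gains $\sum_a2C_a^iM_a^2(1-r_a^2)/b_a$. An $A$- or $B$-term loses $\sum_{i,a}2C_a^iM_a(1-r_a)/b_a$, summed over the fields in the vertex.

The top Yukawa coupling is included exactly [16]. Put

$$
E=r_3^{16/9}r_2^{-3}r_1^{-13/99},\qquad \langle f\rangle=\frac{6y_t^2(x)}{E(x)}\int_0^xEf\,dx',
$$

$$
I=\langle\bar A_t\rangle,\qquad J=\langle\bar m_{H_u}^2+\bar m_Q^2+\bar m_U^2+\bar A_t^2\rangle-I^2 .
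$$

Then

$$
A_t=\bar A_t-I,\qquad B=\bar B-\tfrac12I,\qquad (m_{H_u}^2,m_Q^2,m_U^2)=(\bar m_{H_u}^2,\bar m_Q^2,\bar m_U^2)-\left(\tfrac12,\tfrac16,\tfrac13\right)J. \tag{14}
$$

Indeed, $d\ln(y_t^2/E)/dx=-6y_t^2$ implies $d\langle f\rangle/dx=6y_t^2(f-\langle f\rangle)$. This gives $dI/dx=6y_t^2A_t$ and $dJ/dx=6y_t^2(m_{H_u}^2+m_Q^2+m_U^2+A_t^2)$, which are the top Yukawa terms of the RGEs.

We take $Q=8$ TeV, $x=0.36$ ($M_X\simeq2\times10^{16}$ GeV), $g_0^{-2}=2.15$ and $y_t^2(Q)=0.60$. At $Q$ this gives $g_3^2=0.935$, $g^2=0.398$ and $g'^2=0.133$. We evaluate the averages by Simpson's rule on five equidistant points, where $E=(1,\,1.482,\,2.255,\,3.578,\,6.066)$. For vanishing GUT-scale scalar masses and a universal trilinear term $A_0$,

$$
\begin{aligned}
m_{H_u}^2={}&0.2315M_2^2-0.925M_3^2+0.0118M_1^2-0.1009M_2M_3-0.0167M_1M_3-0.0047M_1M_2\\
&-0.1228A_0^2+A_0(0.235M_3+0.0707M_2+0.0127M_1),\\
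m_{H_d}^2={}&0.3994M_2^2+0.0352M_1^2,\\
m_Q^2={}&2.70M_3^2+0.2663M_2^2-0.0078M_1^2+\tfrac13m_{H_u}^2,\\
m_U^2={}&2.70M_3^2-0.2663M_2^2+0.0391M_1^2+\tfrac23m_{H_u}^2,\\
A_t={}&0.4336A_0-1.252M_3-0.2672M_2-0.0396M_1,\\
B={}&B_0-0.2832A_0+0.271M_3-0.3487M_2-0.0330M_1 .
\end{aligned}\tag{15}
$$

The bottom and tau Yukawa couplings are included to first order, by adding to the barred quantities the integrals of

$$
\begin{aligned}
\frac{dm_Q^2}{dx}&\supset-y_b^2P_b, & \frac{dm_{H_d}^2}{dx}&\supset-3y_b^2P_b-y_\tau^2P_\tau,\\
\frac{dA_t}{dx}&\supset-y_b^2A_b, & \frac{dB}{dx}&\supset-3y_b^2A_b-y_\tau^2A_\tau .
\end{aligned}\tag{16}
$$

Here $P_b=m_{H_d}^2+m_Q^2+m_D^2+A_b^2$, and $P_\tau$ is defined likewise. At $Q$ we use $y_b=0.0123/c$ and $y_\tau=0.0103/c$. Relative to their values at $Q$, the squared couplings at the five points are $(0.198,0.283,0.413,0.624,1)$ for $y_b^2$ and $(0.513,0.620,0.736,0.862,1)$ for $y_\tau^2$.

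#### 4.1.2 Boundary conditions

We write $(M_1,M_2,M_3)=(a,b,1)\,m_{1/2}$ and consider two cases.

- **Case I.** Only $a$ and $b$ are fixed, as in Ref. [5]. The term (12) is added, and $B_0$ is an independent parameter that enters the measure.
- **Case II.** The scalar masses vanish at $M_X$, and the term (12) is absent. The GUT-scale values $A_0$ and $B_0$ of $A$ and $B$ are fixed multiples of $m_{1/2}$. The independent parameters are $m_{1/2}$ and $\mu$.

Case II belongs to the class of models with fully correlated soft terms, for which $\mu^2/M_Z^2$ is usually stated to be a lower bound on the FT [4].

#### 4.1.3 Constraints

We set $|\mu|=1.1$ TeV, which gives the observed abundance for a nearly pure Higgsino [1]. The LZ limit [17] at this mass is $\sigma_{\rm SI}\lesssim3\times10^{-47}\ \text{cm}^2$ [1]. We use $\sigma_{\rm SI}\simeq8\times10^{-45}\ \text{cm}^2\,(c_h/0.1)^2$ [18]. For the signs and masses below, the coupling is [1]

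$$
c_h=\frac{M_Z^2(1-s_{2\beta})}{246\ \text{GeV}}\left(\frac{c_W^2}{M_2(Q)-|\mu|}+\frac{s_W^2}{M_1(Q)-|\mu|}\right). \tag{17}
$$

The Higgs mass is obtained by matching onto the Standard Model at $Q$ [19]. Running up from the boundary values of Ref. [20], with $M_t=172.6$ GeV, gives $g_t^2=0.607$, $g^2=0.395$, $g'^2=0.134$ and

$$
\lambda(8\ \text{TeV})=0.143+0.005\,(m_h/\text{GeV}-125.15). \tag{18}
$$

### 4.2 The two cases

#### 4.2.1 Fixed gaugino mass ratios only

Take $M_3=2.5$ TeV, $a=-2.5$, $\mu=-1.1$ TeV and no universal scalar mass or $A$-term. Electroweak breaking requires $b\simeq2.2$, the ordinary gaugino focus point. Equation (15) then gives

$$
B=B_0-1.03\ \text{TeV},\qquad m_{H_d}^2=B_0^2+13.5\ \text{TeV}^2,\qquad m_{H_u}^2\simeq0.9\ \text{TeV}^2 ,
$$

where the last value includes the small terms that depend on $B_0$. The sensitivity $\Delta_\mu$ follows from eqs. (2), (8) and (9).

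The sensitivity to the new parameter has four sources. For $B_0<0$,

$$
\begin{aligned}
\frac{\partial(m^2+\Pi)}{\partial\ln B_0^2}\simeq{}&\left(c^2B_0^2-sc\,\mu B_0\right)+y_b^2\left(0.049B_0^2+0.12\ \text{TeV}\,|B_0|\right)\\
&-3.3\times10^{-4}B_0^2-4.6\times10^{-4}B_0^2 .
\end{aligned}\tag{19}
$$

The first term is doublet mixing, from eq. (4). The second follows from inserting eq. (16) into eq. (14).

The third is a two-loop gauge effect, which we keep because it is the leading gauge term of order $B_0^2$. In the notation of Ref. [21] it arises from $\sigma_1=\frac95g_1^2B_0^2$, $\sigma_2=g_2^2B_0^2$ and $S'=(\frac9{10}g_1^2-\frac32g_2^2)B_0^2$. The $\sigma$ terms give $-4.4\times10^{-4}$, and $S'$ gives $+1.1\times10^{-4}$.

The fourth is the hypercharge threshold in eq. (7), equal to $-g'^2B_0^2\ln3/32\pi^2$.

| $B_0$ [TeV] | $\tan\beta$ | $1-B^2/m_A^2$ | $K/16\pi^2$ | $\Delta_\mu$ | four terms of $\Delta_{B_0}$ | $\Delta_{B_0}$ |
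|---|---|---|---|---|---|---|
| $-9$ | 8.6 | $-0.047$ | 0.025 | 3 | $7,\ -7,\ 3,\ 5$ | 8 |
| $-11$ | 10.2 | $-0.064$ | 0.025 | 6 | $3,\ -15,\ 5,\ 7$ | 0 |
| $-13$ | 11.9 | $-0.070$ | 0.025 | 7 | $0,\ -27,\ 7,\ 10$ | $-10$ |

*Table 1: Sensitivities associated with the Higgsino in case I. Omitted higher orders may change the entries by a few units.*

Table 1 shows that both sensitivities stay at or below about 10 over a broad range of $B_0$. This compares with about 150 for the usual $\mu$ term and about 20 for a non-holomorphic mass. Equation (17) gives $\sigma_{\rm SI}\simeq1.5\times10^{-47}\ \text{cm}^2$.

Case I removes the cost of the Higgsino, but not that of the stops. Equation (10) gives $|\Delta_{m_{1/2}}|\simeq60$ for this example, much as it would for a light Higgsino. Its stops, near 4 TeV with modest mixing, are also too light for $m_h=125$ GeV. We now remove both problems.

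#### 4.2.2 A single scale of supersymmetry breaking

In case II there are only two sensitivities. By eq. (10), the three conditions

$$
m^2+\Pi=-\tfrac12m_h^2,\qquad \beta_{m^2}=0,\qquad B^2=m_A^2\left(1+\frac{K}{16\pi^2}\right) \tag{20}
$$

imply $\Delta_\mu=0$ and $\Delta_{m_{1/2}}=1$. We show that they have a viable solution.

Set $M_2=20$ TeV and $M_3=2$ TeV, and measure masses in units of $M_2$. Write $p=M_1/M_2$ and $k=A_0/M_2$.

The small corrections are evaluated self-consistently at the solution, which has $\tan\beta\simeq14.6$. The integrals of $y_b^2A_b$, $y_b^2P_b$, $y_\tau^2A_\tau$ and $y_\tau^2P_\tau$ are $0.26y_b^2$, $0.53y_b^2$, $0.52y_\tau^2$ and $1.54y_\tau^2$, with the couplings taken at $Q$. They shift the results (15) by

$$
\delta(m_{H_u}^2,m_Q^2,m_U^2,m_{H_d}^2)=(0.004,\,-0.016,\,0.003,\,-0.086),\qquad \delta(A_t,B)=(-0.006,\,-0.036).
$$

The stops, wino, bino and hypercharge D-term contribute $(-3.4,-2.9,-2.9,+0.8)\times10^{-3}$ to $\Pi$, so that $\Pi\simeq-0.008$.

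At the $\mu$ focus point, $\mu$ drops out of the first condition in eq. (20) up to order $\mu^4/m_A^2$. That condition therefore sets the polynomial $m_{H_u}^2$ of eq. (15) equal to $0.004$:

$$
0.1228k^2-(0.0942+0.0127p)\,k=0.2082-0.0064p+0.0118p^2 . \tag{21}
$$

The right-hand side is positive for all $p$, so there is a unique positive root $k(p)$, and it is simple. On this root, the second condition is $f(p)=0$, where by eq. (11)

$$
f=0.60\,(m_Q^2+m_U^2+A_t^2)-0.2923-0.00997p^2 . \tag{22}
$$

| $p$ | $k$ | $A_t$ | $m_Q^2$ | $m_U^2$ | $f$ |
|---|---|---|---|---|---|
| $-2.6$ | 1.84 | 0.504 | 0.226 | 0.030 | $-0.053$ |
| $-3.1$ | 1.91 | 0.551 | 0.203 | 0.142 | $+0.001$ |
| $-3.6$ | 1.98 | 0.601 | 0.177 | 0.273 | $+0.066$ |

*Table 2: The solution of eq. (21), in units of $M_2$. The omitted $\mu^2$ terms and the variation of the small corrections affect $f$ at the level of $0.005$.*

Table 2 shows that $f$ changes sign in an interval where both squared stop masses are positive. The root is at $p\simeq-3.1$.

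There, eqs. (2), (9) and (15) give

$$
m_A^2=0.650,\qquad K=0.7,\qquad B=B_0-0.795 .
$$

The third condition is thus solved by $B_0\simeq-0.013$. In the notation of Ref. [5] the solution is

$$
m_{1/2}=2\ \text{TeV},\qquad a\simeq-31,\qquad b=10,\qquad A_0\simeq19\,m_{1/2},\qquad B_0\simeq-0.1\,m_{1/2}. \tag{23}
$$

It lies outside the ranges of $a$, $b$ and $A_0$ scanned there.

The required $B_0$ is less than 2% of $B$, so the running alone almost produces the $\mu$ focus point. Setting $B_0=0$ leaves $A_0/m_{1/2}$ as the only fixed ratio beyond those of Ref. [5], and eq. (8) then gives $\Delta\simeq5$. This value rests on a numerical coincidence, and two-loop running could change it by about 10.

The existence of the solution with $\Delta\simeq1$ is more robust. The three conditions are solved in turn by $k$, $p$ and $B_0$, each at a simple zero. A small correction therefore shifts the ratios in eq. (23) and leaves $\Delta$ unchanged. In particular, a root of $f$ survives any continuous correction smaller than 0.05, which is 13% of the terms that cancel in eq. (22). We expect the two-loop terms to be smaller than this, but have not computed them.

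It remains to check the constraints. The running masses are given in Table 3.

| Higgsino | gluino | stops | $A_t$ | $m_A$ | wino | bino | sleptons |
|---|---|---|---|---|---|---|---|
| 1.1 | 4.0 | 7.5, 9.0 | 11.0 | 16 | 17 | 29 | 17–23 |

*Table 3: The spectrum of case II in TeV, with $\mu<0$ and $\tan\beta\simeq14.6$.*

The tree-level quartic coupling is $\frac14(g^2+g'^2)c_{2\beta}^2=0.130$. We evaluate its one-loop threshold from eqs. (9)–(13) of Ref. [19], with $X_t^2/m_Qm_U=1.81$. Since $m_Q/m_U=1.2$, the stop loop functions can be set to one. The contributions to $16\pi^2\delta\lambda$ are:

- $2.90$ from the stops;
- $0.21$ from the remaining scalar terms;
- $-0.54$ from the gauginos and Higgsinos;
- $-0.12$ from the change of scheme.

Hence $\lambda=0.145$, and eq. (18) gives $m_h\simeq125.6$ GeV. We estimate an uncertainty of about 1 GeV, which can be absorbed in the overall scale.

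The Higgsino is the lightest superpartner and has no co-annihilation partners outside its own multiplet. Equation (17) gives $\sigma_{\rm SI}\simeq1\times10^{-48}\ \text{cm}^2$, a factor of 30 below the LZ limit. The two neutral states are split by about 0.3 GeV, which closes inelastic scattering.

The coloured states are beyond the reach of present searches, and the boundary conditions are flavour universal. At $Q$, all three third-generation couplings satisfy the usual condition $A^2<3\sum m^2$ against charge and colour breaking. We have not studied minima at much larger field values.

As with any focus point, the measure omits the sensitivity to the fixed ratios and to the dimensionless couplings. Here that sensitivity is large: eq. (21) gives $|\partial\ln v^2/\partial\ln k^2|\simeq2\times10^4$, well above the corresponding value for a lighter gaugino focus point. The result $\Delta\simeq1$ is a statement about a theory that predicts the ratios, and we have not constructed such a theory.

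#### 4.2.3 Future prospects

A natural thermal Higgsino with standard soft terms and independent $\mu$ implies $m_A\simeq|\mu|\tan\beta$, by eq. (5). The observation of heavy Higgs bosons well below this value would exclude it.

The cross section in case I is within about a factor of two of the current limit. In case II it lies below the neutrino fog, and the gluino is beyond the expected reach of the high-luminosity LHC [9]. The most direct tests are then gamma-ray searches for Higgsino annihilation [1] and a multi-TeV lepton collider.

Table 4 compares our results with the earlier ones.

| Model | fixed ratios | FT from the Higgsino | total $\Delta$ | $m_h$ [GeV] |
|---|---|---|---|---|
| MSSM [5] | $a,b$ | $\simeq120$ | 117 | 122–128 |
| non-holomorphic MSSM [5, 6] | $a,b$ | $\simeq20$ | 23 | 122–128 |
| case I | $a,b$ | $\lesssim10$ | set by the stops | too low in the example |
| case II, $B_0=0$ | $a,b,A_0/m_{1/2}$ | $\simeq5$ | $\simeq5$ | $125.6\pm1$ |
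| case II | $a,b,A_0/m_{1/2},B_0/m_{1/2}$ | $\simeq0$ | $\simeq1$ | $125.6\pm1$ |

*Table 4: Fine-tuning with a Higgsino that makes up all of the dark matter. In every row $\mu$ is an independent parameter.*

## 5 Summary and Conclusions

The sensitivity measure does not bound the Higgsino mass in the MSSM, even if $\mu$ is independent of supersymmetry breaking and only standard soft terms are present. It bounds the difference between $\mu^2$ and $\frac14m_A^2\sin^22\beta$. We have computed the one-loop correction to the sensitivity and found that it only displaces the point where it vanishes.

A term in the Kähler potential can place the theory close to this point without any new adjustable ratio. The sensitivities associated with a thermal Higgsino are then 10 or less, below those obtained with a non-holomorphic mass. In that case the total FT remains dominated by the stops.

If the soft terms share a single scale, the stop contribution can be made stationary as well. At one-loop accuracy we find a solution with $\Delta\simeq1$, a Higgs mass of 125–126 GeV and the full dark matter abundance, consistent with LZ and the LHC. The previous values were 117 in the MSSM and 23 with non-holomorphic terms. Our solution fixes two more ratios of soft terms, one of which is close to zero, but no choice of such ratios was thought able to bring the FT below $\mu^2/M_Z^2\simeq150$. A full two-loop determination of the ratios, and a theory that predicts them, remain open problems.
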